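\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Q}{\mathcal{R}}

\begin{document}

\title[LINEARIZATION OF HYPERBOLIC DULAC GERMS]{A SHORT PROOF OF THE
LINEARIZATION OF HYPERBOLIC DULAC GERMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Peran, Resman, Rolin
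and Servi that a hyperbolic complex Dulac germ is linearized by a complex Dulac
germ. No formal linearization is needed: the expansion of the Koenigs
coordinate exists because an injective endomorphism of a finite-dimensional
vector space is surjective.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F(z)=\lambda z+O(z^2)$ be a holomorphic germ with $0<|\lambda|<1$. Koenigs
\cite{Koenigs} showed that the sequence $\lambda^{-n}F^{\circ n}$ converges to a
solution $\Phi$ of \emph{Schr\"oder's equation} $\Phi\circ F=\lambda\Phi$. The
convergence survives under hypotheses much weaker than analyticity at the fixed
point, as was shown by Sternberg \cite{Sternberg1} and Szekeres \cite{Szekeres},
among others. For such germs there is a second question: does $\Phi$ have an
asymptotic expansion of the same kind as $F$?

This question is natural for \emph{Dulac germs}, whose expansions involve real
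powers of $z$ multiplied by polynomials in $\log z$. Return maps of hyperbolic
polycycles are of this type, and their extension to \emph{standard quadratic
domains} is central to Il'yashenko's work on limit cycles \cite{Ilyashenko,IY}.
Dulac germs with complex coefficients occur in the study of complex saddle loops
\cite{PRT}. For a Dulac germ tangent to the identity, the expansion of the Fatou
coordinate is in general no longer a Dulac series \cite{MRRZ}. In the hyperbolic
case, by contrast, Peran, Resman, Rolin and Servi proved that the Koenigs
coordinate is again a Dulac germ \cite[Theorem B]{PRRS}. Peran \cite{Peran} then
obtained the analogous result for strongly hyperbolic germs.

The proof in \cite{PRRS} has an analytic and a formal side. The analytic side
establishes the convergence of the Koenigs sequence on a general class of
admissible domains. The formal side takes a linearizing transseries from the
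fixed point theory of \cite{PRRSformal}, and checks that its exponents and its
blocks are those of a Dulac series. The two sides are joined by showing that the
truncations of this series are approximate linearizations, and by estimating the
errors through a homological equation.

Our purpose is to prove the same theorem without the formal side. In the chart
$\zeta=-\log z$, write the germ as $f=\id+\beta+g$ and its linearization as
$\id+\psi$. The equation to be solved is then linear:
\[
L\psi=g,\qquad\text{where } Lu:=u-u\circ f .
\]
Summing along orbits shows that a function $u=o(1)$ is $O(\e^{-\nu\zeta})$ as
soon as $Lu$ is. In other words, $L$ is \emph{injective} modulo
$O(\e^{-\nu\zeta})$. But modulo $O(\e^{-\nu\zeta})$, the monomials of $g$ lie in
a \emph{finite-dimensional} algebra which is preserved by $L$. So $L$ is
surjective on this algebra, and $\psi$ belongs to it. This is the required
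expansion to order $\nu$. No coefficient is computed, and there is no induction
on the exponents.

The convergence argument below is that of Koenigs. The estimate along orbits is
the one of \cite[Subsection 4.2]{PRRS}, where the idea is attributed to Loray.
Solving a conjugacy equation on a finite-dimensional space of jets and then
correcting the remainder is a classical scheme, see \cite{Sternberg2}. Our
contribution is the observation that, for Dulac germs, the estimate of the
remainder already solves the problem on jets. We also replace the theory of
admissible domains by an explicit equation for a standard quadratic domain. We
use no result from the works cited, and in particular no quasianalyticity.
Theorem A of \cite{PRRS}, on maps with only a logarithmic error bound, is neither
needed nor reproved.

\section{Notation and main result}

\subsection{Definitions and notation}

We work in the chart $\zeta=-\log z$, with the definitions of \cite{PRRS}. Let
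$\CC^+=\{w\in\CC:\Re w>0\}$. For $C>0$, the \emph{standard quadratic domain}
$\Q_C$ is
\[
\Q_C:=\kappa(\CC^+),\qquad \kappa(w):=w+C\sqrt{w+1},
\]
with the principal square root. Its \emph{germs} are the truncations
\[
D_R:=\{\zeta\in\Q_C:\Re\zeta>R\}.
\]
(Truncating by $\Re\zeta\ge R$, as in \cite{PRRS}, gives the same germs of
functions.) The symbols $O$ and $o$ refer to $\Re\zeta\to+\infty$, uniformly on
the domain under consideration.

\begin{defn}[Dulac germs]\label{def:dulac}
A holomorphic function $f$ on $\Q_C$ is a \emph{complex Dulac germ} with leading
part $\zeta+\beta$ if there are polynomials $P_i\in\CC[\zeta]$, possibly zero,
and exponents $0<\alpha_1<\alpha_2<\cdots$, tending to $+\infty$ and lying in a
finitely generated sub-semigroup of $(\RR_{>0},+)$, with the following property.
For each $\nu>0$ there is an integer $I$ such that
\begin{equation}\label{eq:dulac}
f(\zeta)=\zeta+\beta+\sum_{i=1}^{I}P_i(\zeta)\e^{-\alpha_i\zeta}
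+o(\e^{-\nu\zeta}).
\end{equation}
We call $f$ \emph{hyperbolic} if $\beta\in\CC^+$, \emph{parabolic} if $\beta=0$,
and \emph{real} if it preserves the germ of the real axis at $+\infty$.
\end{defn}

\subsection{The main result}

\begin{mainthm}[{\cite[Theorem B]{PRRS}}]
Let $f(\zeta)=\zeta+\beta+o(1)$, with $\beta\in\CC^+$, be a complex Dulac germ on
$\Q_C$. For every sufficiently large $R$, the domain $D_R$ is $f$-invariant and
the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=0.9cm]
\item \emph{(Existence and uniqueness)} There is exactly one holomorphic function
$\varphi(\zeta)=\zeta+o(1)$ on $D_R$ such that
\begin{equation}\label{eq:abel}
\varphi\circ f=\varphi+\beta .
\end{equation}
It is the uniform limit of the Koenigs sequence $(f^{\circ n}-n\beta)_n$.
\item \emph{(Expansion)} The function $\varphi$ is a parabolic complex Dulac germ
on the standard quadratic domain $\Q_R\subset D_R$.
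\item \emph{(Real case)} If $f$ is real, then so is $\varphi$, and its expansion
has real coefficients.
\end{enumerate}
\end{mainthm}

Section \ref{sec:analytic} constructs $\varphi$, and Section \ref{sec:dulac}
produces its expansion. In \cite{PRRS}, a parabolic germ is also asked to have no
iterate equal to the identity. This holds for $\varphi$, except of course when
$f=\id+\beta$ and $\varphi=\id$; see Remark \ref{rem:final}.

\section{Analytic linearization}\label{sec:analytic}

\subsection{Standard quadratic domains}

\begin{lem}[Equation of the domain]\label{lem:domain}
For every $C>0$,
\[
\Q_C=\{x+\ii y:\ x>C,\ |y|<h_C(x)\},\qquad
h_C(x):=\Big(1+\frac{2x}{C^2}\Big)\sqrt{x^2-C^2}.
\]
\end{lem}

\begin{proof}
On the closed half-plane $\Re w\ge0$, the map $\kappa$ is continuous and tends to
$\infty$ at $\infty$. It is also injective: $\kappa(w)=s^2+Cs-1$ with
$s=\sqrt{w+1}\in\CC^+$, and two distinct values of $s$ with the same image would
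have sum $-C$. So the domain $\Q_C$ is disjoint from $\Gamma:=\kappa(\ii\RR)$ and
has its boundary in $\Gamma$. Hence it is a component of $\CC\setminus\Gamma$.

The points $w\in\ii\RR$ correspond to $s=a+\ii t$ with $t\in\RR$ and
$a=\sqrt{1+t^2}$, and for these $\kappa(w)=Ca+\ii t(2a+C)$. Thus $\Gamma$ is the
curve $x\ge C$, $|y|=h_C(x)$, and $\Q_C$ is the side which contains
$\kappa(\RR_{>0})=(C,+\infty)$.
\end{proof}

We read off three facts from this formula.
\begin{enumerate}[label=(\alph*),leftmargin=0.9cm]
\item $|\zeta|=O((\Re\zeta)^2)$ on $\Q_C$. Hence
$\zeta^k\e^{-\alpha\zeta}=o(\e^{-\nu\zeta})$ whenever $\nu<\alpha$.
\item $h_C'(x)\ge 2x/C^2$ for $x>C$.
\item $h_C(x)$ decreases as $C$ increases. Hence $\Q_R\subset D_R$ for $R\ge C$.
\end{enumerate}

\subsection{Sums along orbits}

\begin{notation}
From now on, $f$ is as in the Main Theorem, and
\[
g:=f-\id-\beta,\qquad b:=\tfrac12\Re\beta,\qquad \delta:=\tfrac12\alpha_1,
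\qquad Lu:=u-u\circ f .
\]
By \eqref{eq:dulac} and (a), $g=o(\e^{-\delta\zeta})$. We fix any $R>C$ so large
that
\[
|g(\zeta)|\le\e^{-\delta\Re\zeta}\le b\ \text{ on } D:=D_R,
\qquad\text{and}\qquad 2bR/C^2\ge|\beta|+b .
\]
\end{notation}

\begin{prop}[Invariance and convergence]\label{prop:koenigs}
The domain $D$ is $f$-invariant, and
\begin{equation}\label{eq:drift}
\Re f^{\circ n}(\zeta)\ge\Re\zeta+nb\qquad(\zeta\in D,\ n\ge0).
\end{equation}
The series $\psi:=\sum_{n\ge0}g\circ f^{\circ n}$ converges uniformly on $D$. Its
sum is holomorphic, and satisfies $\psi=o(1)$ and $L\psi=g$.
\end{prop}

\begin{proof}
Let $\zeta=x+\ii y\in D$. As $|g(\zeta)|\le b$, we have $\Re f(\zeta)\ge x+b$.
By (b) and the choice of $R$,
\[
|\Im f(\zeta)|<h_C(x)+|\beta|+b\le h_C(x+b)\le h_C(\Re f(\zeta)).
\]
So $f(\zeta)\in D$, and \eqref{eq:drift} follows by iteration. Therefore
$|g(f^{\circ n}(\zeta))|\le\e^{-\delta x}\e^{-n\delta b}$, which gives the uniform
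convergence and $\psi=O(\e^{-\delta\zeta})$. Shifting the index gives
$\psi\circ f=\psi-g$.
\end{proof}

\begin{lem}[Estimate along orbits]\label{lem:orbit}
Let $\nu>0$, and let $u=o(1)$ be a function on $D$. If $Lu=O(\e^{-\nu\zeta})$,
then $u=O(\e^{-\nu\zeta})$. If $Lu=0$, then $u=0$.
\end{lem}

\begin{proof}
By \eqref{eq:drift}, $u(f^{\circ n}(\zeta))\to0$. Telescoping, we get
$u=\sum_{n\ge0}(Lu)\circ f^{\circ n}$, which proves the second assertion. If
$|Lu|\le K\e^{-\nu\Re\zeta}$ for large $\Re\zeta$, then this formula and
\eqref{eq:drift} give $|u|\le K\e^{-\nu\Re\zeta}/(1-\e^{-\nu b})$ for large
$\Re\zeta$.
\end{proof}

\section{The expansion of the linearization}\label{sec:dulac}

\subsection{A finite-dimensional algebra}

\begin{notation}
Fix $\nu>0$, and let $I$ be as in \eqref{eq:dulac}. Consider the finite set of
monomials
\[
M:=\{\zeta^k\e^{-\alpha_i\zeta}:\ 1\le i\le I,\ 0\le k\le\deg P_i\}.
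\]
Let $E$ be the linear span of the products of one or more elements of $M$,
repetitions allowed. Let $N$ be the space of holomorphic functions on $D$ which
are $O(\e^{-\nu\zeta})$, and put $V:=E+N$.
\end{notation}

By (a), the elements of $M$ are $O(\e^{-\delta\zeta})$. So every element of $V$
is $o(1)$, and $V$ is closed under products. By \eqref{eq:dulac}, $g\in V$.

\begin{lem}[Finiteness and stability]\label{lem:algebra}
The space $V/N$ is finite-dimensional, and $L$ maps $V$ into $V$ and $N$ into $N$.
\end{lem}

\begin{proof}
Choose an integer $q\ge\nu/\delta$. A product of at least $q$ elements of $M$ lies
in $N$, and there are only finitely many shorter products. Hence
$\dim V/N<\infty$.

By \eqref{eq:drift}, composition with $f$ preserves $N$. It respects sums and
products, so it remains to check that $m\circ f\in V$ for each
$m=\zeta^k\e^{-\alpha\zeta}\in M$. We have
\[
m\circ f=\e^{-\alpha\beta}\,\e^{-\alpha g}
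\sum_{j=0}^{k}\binom kj(\beta+g)^{k-j}\,\zeta^j\e^{-\alpha\zeta}.
\]
Each $\zeta^j\e^{-\alpha\zeta}$ lies in $M$. The other factors lie in $\CC+V$,
because $g\in V$ and
\[
\e^{-\alpha g}=\sum_{l=0}^{q-1}\frac{(-\alpha g)^l}{l!}+O(g^q),
\qquad g^q=O(\e^{-\nu\zeta}).
\]
Since $(\CC+V)\cdot V\subset V$, we conclude that $m\circ f\in V$.
\end{proof}

\begin{prop}[Expansion to order $\nu$]\label{prop:key}
There is $p_\nu\in E$ such that $\psi=p_\nu+O(\e^{-\nu\zeta})$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:algebra}, $L$ induces an endomorphism of the finite-dimensional
space $V/N$. By Lemma \ref{lem:orbit}, this endomorphism is injective. It is
therefore surjective, and there is $p_\nu\in E$ with $g-Lp_\nu\in N$. Now
$\psi-p_\nu=o(1)$ and $L(\psi-p_\nu)=g-Lp_\nu\in N$. By Lemma \ref{lem:orbit}
again, $\psi-p_\nu\in N$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of the Main Theorem]
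(i) A function $\id+u$ solves \eqref{eq:abel} if and only if $Lu=g$. By
Proposition \ref{prop:koenigs}, $\varphi:=\id+\psi$ is a holomorphic solution of
the form $\zeta+o(1)$, and by Lemma \ref{lem:orbit} it is the only one. It is the
uniform limit of $\id+\sum_{j<n}g\circ f^{\circ j}=f^{\circ n}-n\beta$.

(ii) Let $S$ be the semigroup generated by the $\alpha_i$. It lies in the finitely
generated semigroup of Definition \ref{def:dulac}, so its elements form an
increasing sequence tending to $+\infty$. Each $p_\nu$ is a finite sum of terms
$Q(\zeta)\e^{-\gamma\zeta}$, with $Q$ a polynomial and $\gamma\in S$.

A nonzero sum of this form, with least exponent $\gamma$, is equivalent on the real
axis to $cx^k\e^{-\gamma x}$ for some $c\ne0$ and $k\ge0$. So it is not
$O(\e^{-\mu x})$ for any $\mu>\gamma$. Applied to
$p_\nu-p_\mu=O(\e^{-\min(\nu,\mu)\zeta})$, this shows that the polynomial which
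multiplies $\e^{-\gamma\zeta}$ in $p_\nu$ is the same for all $\nu>\gamma$. Call
it $Q_\gamma$. By (a), the terms of $p_{\nu+1}$ with exponent greater than $\nu$
are $o(\e^{-\nu\zeta})$. Hence, for every $\nu>0$,
\[
\varphi(\zeta)=\zeta+\sum_{\gamma\in S,\ \gamma\le\nu}
Q_\gamma(\zeta)\e^{-\gamma\zeta}+o(\e^{-\nu\zeta})
\]
on $D$, which contains $\Q_R$ by (c).

(iii) If $f$ is real, then $\beta=\lim_{x\to+\infty}(f(x)-x)$ is real. So
$\varphi(x)=\lim_n(f^{\circ n}(x)-n\beta)$ is real for large real $x$. Then
$\Im p_\nu(x)=O(\e^{-\nu x})$, and the observation used in (ii) shows that every
$Q_\gamma$ has real coefficients.
\end{proof}

\begin{rem}\label{rem:final}
We end with two complements, which are not used above.

(1) \emph{If $\varphi^{\circ q}=\id$ for some $q\ge1$, then $\varphi=\id$ and
$f=\id+\beta$.} This follows from the usual averaging argument. The function
$H:=\frac1q\sum_{j=0}^{q-1}\varphi^{\circ j}$ satisfies $H\circ\varphi=H$. On the
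disc of radius $2$ about a large real point $x$, both $H-\id$ and $\varphi-\id$
are uniformly small. By Cauchy's estimate, $|H'-1|<1$ on the concentric disc of
radius $1$, so $H$ is injective there. Thus $\varphi=\id$ near $x$, and hence
on $D$.

(2) \emph{The linearization extends to every $f$-invariant truncation $D_r$ with
$r<R$.} The functions $1/f^{\circ n}$ are bounded by $1/C$ on the connected set
$D_r$, and tend to $0$ on $D$. By Vitali's theorem they tend to $0$ locally
uniformly on $D_r$. By (a), each compact subset of $D_r$ is then mapped into $D$
by some $f^{\circ n}$, and $\varphi\circ f^{\circ n}-n\beta$ defines the
extension.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ilyashenko}
Yu.~S. Il'yashenko, \emph{Limit cycles of polynomial vector fields with
nondegenerate singular points on the real plane}, Funct. Anal. Appl. \textbf{18}
(1984), 199--209.

\bibitem{IY}
Yu. Ilyashenko and S. Yakovenko, \emph{Lectures on analytic differential
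equations}, Graduate Studies in Mathematics, vol.~86, Amer. Math. Soc., 2008.

\bibitem{Koenigs}
G. Koenigs, \emph{Recherches sur les int\'egrales de certaines \'equations
fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{1} (1884),
suppl\'ement, 3--41.

\bibitem{MRRZ}
P. Marde\v{s}i\'c, M. Resman, J.-P. Rolin and V. \v{Z}upanovi\'c, \emph{The Fatou
coordinate for parabolic Dulac germs}, J. Differential Equations \textbf{266}
(2019), 3479--3513.

\bibitem{PRT}
D. Panazzolo, M. Resman and L. Teyssier, \emph{Rigidity of saddle loops},
arXiv:2112.15058.

\bibitem{Peran}
D. Peran, \emph{Normalization of strongly hyperbolic logarithmic transseries and
complex Dulac germs}, arXiv:2302.14527.

\bibitem{PRRS}
D. Peran, M. Resman, J.-P. Rolin and T. Servi, \emph{Linearization of complex
hyperbolic Dulac germs}, arXiv:2109.00284.

\bibitem{PRRSformal}
D. Peran, M. Resman, J.-P. Rolin and T. Servi, \emph{Normal forms of hyperbolic
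logarithmic transseries}, arXiv:2105.10660.

\bibitem{Sternberg1}
S. Sternberg, \emph{Local $C^n$ transformations of the real line}, Duke Math. J.
\textbf{24} (1957), 97--102.

\bibitem{Sternberg2}
S. Sternberg, \emph{Local contractions and a theorem of Poincar\'e}, Amer. J.
Math. \textbf{79} (1957), 809--824.

\bibitem{Szekeres}
G. Szekeres, \emph{Regular iteration of real and complex functions}, Acta Math.
\textbf{100} (1958), 203--258.

\end{thebibliography}

\end{document}
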